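\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\Man}{\mathcal M^{\mathrm{an}}}
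\newcommand{\pp}{\mathsf p}
\newcommand{\sM}{\mathsf M}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Exponentially convergent particle approximation\\ of non-linear functionals of McKean--Vlasov laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_t$ be the law of a McKean--Vlasov SDE, let $\mu^N_t$ be the empirical law of the associated system of $N$ particles, and let $\Phi$ be an analytic functional of measure. The bias of $\Phi(\mu^N_t)$ is of order $1/N$. We show that a universal linear combination of the expectations for systems of at most $N$ particles has error $e^{-cN}$, and that no method based on $N$ particles achieves a better order in general. Accuracy $\eps$ therefore takes $\Theta(\log(1/\eps))$ particles. The result follows from an expansion of the weak error in powers of $1/N$ whose $m$th remainder is at most a constant times $A^m m!\,N^{-m}$. We prove this expansion in two settings: a) bounded measurable interactions in the drift, in total variation on path space and with constants independent of the dimension; b) smooth elliptic equations on the torus with law-dependent diffusion, up to exponentially long times in the basin of any linearly stable equilibrium, and for all times if the equilibrium is globally attracting. Neither convexity nor weak interaction is assumed. As an application, for constant diffusion, we compute $\Phi(\mu_t)$ at cost $\eps^{-2}$ up to logarithms, uniformly in $t\in[0,\infty]$ and for interactions of every order.
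\end{abstract}

\section{Introduction}

A standard way to compute a functional $\Phi(\mu_t)$ of the law of the McKean--Vlasov SDE
\begin{equation}\label{eq:MV}
dX_t=b(X_t,\mu_t)\,dt+\sigma(X_t,\mu_t)\,dW_t,\qquad \mu_t=\mathscr L(X_t),\qquad \mu_0=\nu,
\end{equation}
is to simulate the particle system
\begin{equation}\label{eq:PS}
dY^i_t=b(Y^i_t,\mu^N_t)\,dt+\sigma(Y^i_t,\mu^N_t)\,dW^i_t,\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{Y^i_t},
\end{equation}
with independent Brownian motions and independent initial conditions of law $\nu$. As in Szpruch and Tse \cite{ST}, we consider interactions of $p$th order: $b(x,\mu)=\int\bar b(x,y)\,\mu^{\otimes p}(dy)$, and likewise for $\sigma$. The system \eqref{eq:PS} then contains $N^{p+1}$ interactions. Since $\Phi(\mu^N_t)$ has a bias of order $1/N$, accuracy $\eps$ appears to require $\eps^{-1}$ particles. The antithetic multilevel estimator of \cite{ST} reduces the number of large systems that must be simulated. Its finest level still has $\eps^{-1}$ particles, and this is why it needs $\eps^{-1-p}$ interactions when $p>1$. In this paper we determine how many particles are really needed. The answer is of order $\log(1/\eps)$.

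The bias can be reduced by extrapolation once it has an expansion in powers of $1/N$. Chassagneux, Szpruch and Tse \cite{CST} proved such an expansion to order $k$ for coefficients with $2k+1$ derivatives. Paul and Pulvirenti \cite{PP} treated jump and quantum models, and Hess-Childs and Rowan \cite{HR} obtained every fixed order for bounded pairwise kernels, with constants growing in time. Bounds uniform in time were proved at first order by Delarue and Tse \cite{DT} under a stability condition, and at every fixed order by Bernou and Duerinckx \cite{BD} for smooth kernels, mainly in the regime of weak interaction. These results give algebraic rates, and hence a number of particles that is a power of $1/\eps$. To our knowledge, an exponential rate has not been obtained before. It requires a bound of the correct factorial size on all the remainders at once.

Our approach is to show that $\bE\,\Phi(\mu^N_t)$ is within $e^{-n}$ of a polynomial in $1/N$ of degree $O(n)$. The factorial bounds then follow from classical inequalities for polynomials. This way of using polynomials is borrowed from work on random matrices by Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV,CGV}. We construct the polynomials in two ways. On a bounded time interval we restart a short-time expansion, as is done for the Hartree limit in \cite{Spohn} and for diffusions in \cite{HR}. For long times we truncate the hierarchy of correlation errors of \cite{PPS}, and prove that the truncation at level $n$ is stable for all \emph{complex} values of $1/N$ in a disc of radius of order $1/n$.

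\paragraph{Recap of Romberg extrapolation.}
For a sequence $g(N)$ and integers $m,K\ge1$, set
\begin{equation}\label{eq:R}
\cR_{m,K}\,g:=\sum_{i=1}^m w_{i,m}\,g(Ki),\qquad w_{i,m}:=(-1)^{m-i}\binom mi\frac{i^m}{m!}.
\end{equation}
The $m$th finite difference of $x^{m-j}$ shows that $\sum_i w_{i,m}\,i^{-j}=\mathbf 1_{j=0}$ for $0\le j<m$. We say that $g$ has an \emph{$(M,A)$-expansion} if there are real numbers $c_j$ such that
\begin{equation}\label{eq:gevrey}
\Big|g(N)-\sum_{j=0}^{m-1}\frac{c_j}{N^j}\Big|\le M\,\frac{A^m\,m!}{N^m}\qquad\text{for all }N,m\ge1 .
\end{equation}
In that case $c_0=\lim g(N)$. Since $\sum_i|w_{i,m}|\,i^{-m}\le2^m/m!$, we obtain
\begin{equation}\label{eq:exp}
|\cR_{m,K}\,g-c_0|\le M(2A/K)^m\le Me^{-m}\qquad\text{if }K\ge2eA .
\end{equation}
The largest argument of $g$ in \eqref{eq:R} is $Km$, so the error is exponentially small in the largest number of particles used.

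\medskip
\emph{Notations.}\quad We write $[N]=\{1,\dots,N\}$, $\cC_t=C([0,t];\bR^d)$ and $\bT^d=(\bR/2\pi\mathbb Z)^d$. The set of probability measures on $E$ is $\cP(E)$. Without a time index, $\mu$ and $\mu^N$ denote the law of $X$ and the empirical law of the particles on path space. For a Borel function $\phi$ on $E^k$, put $\|\phi\|_0=\sup|\phi|$. If $E=\bT^d$, put also $\|\phi\|_s=\max_{|\alpha_i|\le s}\|\partial^{\alpha_1}_{x_1}\cdots\partial^{\alpha_k}_{x_k}\phi\|_0$. Positive constants $c,C$ may change between occurrences. They never depend on $N$, on $t$, or on the orders $k,m,n$.

\section{Main results}

We use the following class of functionals.

\begin{definition}[Analytic functionals]\label{def:an}
Let $s\ge0$ and $\kappa\ge1$ be integers. A function $\Phi:\cP(E)\to\bR$ belongs to $\Man_{s,\kappa}(E)$ if, for every $m\ge1$, there are $1\le k\le\kappa m$ and $\phi:E^k\to\bR$ with
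\[
\|\phi\|_s\le e^{\kappa m},\qquad \sup_{\mu\in\cP(E)}\Big|\Phi(\mu)-\int\phi\,d\mu^{\otimes k}\Big|\le\kappa e^{-m}.
\]
\end{definition}

\begin{example}
If $\|\phi\|_s<\infty$, then $\int\phi\,d\mu^{\otimes k}$ belongs to $\Man_{s,\kappa}$ for some $\kappa$. So does $R(\int f\,d\mu)$, where $f:E\to[-1,1]^q$ has components of finite $\|\cdot\|_s$-norm and $R$ is real analytic near $[-1,1]^q$. Indeed, the Chebyshev series of $R$ converges geometrically, and the monomial coefficients of its $n$th truncation have absolute sum at most $C^n$.
\end{example}

An assumption of this kind cannot be avoided. If $b=\sigma=0$ and $\Phi$ is bounded and Borel, then \eqref{eq:R}, applied to $\bE\,\Phi(\mu^N_t)$, is a polynomial in $\nu$ of degree $Km$ whose kernel is bounded by $C^m$. So \eqref{eq:exp} can hold uniformly in $\nu$ only if $\Phi\in\Man_{0,\kappa}$ for some $\kappa$.

\subsection{Bounded measurable interactions}

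Our first assumption allows degenerate noise, and includes kinetic Langevin dynamics.
\begin{itemize}
\item[(B)] The state space is $\bR^d$, $\sigma=\sigma(x)$, and $b(x,\mu)=b_0(x)+\sigma(x)\int\beta(x,y)\,\mu^{\otimes p}(dy)$. The functions $b_0$ and $\sigma$ are Lipschitz, and $\beta$ is bounded and Borel.
\end{itemize}
Here \eqref{eq:MV} and \eqref{eq:PS} are solved in the weak sense by Girsanov's theorem; see Section \ref{sec:rough}.

\begin{theorem}[Exponential accuracy on a bounded time interval]\label{thm:rough}
Assume \emph{(B)}. Let $T>0$, $\nu\in\cP(\bR^d)$ and $\Phi\in\Man_{0,\kappa}(\cC_T)$. Then $\bE\,\Phi(\mu^N)$ has an $(M,A)$-expansion with $c_0=\Phi(\mu)$, where $M$ and $A$ depend only on $p$, $\kappa$ and $T\|\beta\|_0^2$. Consequently, for $K\ge2eA$ and all $m\ge1$,
\[
\Big|\sum_{i=1}^m w_{i,m}\,\bE\,\Phi(\mu^{Ki})-\Phi(\mu)\Big|\le Me^{-m}.
\]
\end{theorem}

The constants do not depend on $d$, $\nu$, $b_0$ or $\sigma$. Taking for $\Phi$ all linear functionals with kernel bounded by one, we see that a signed mixture of the path laws of one particle, in systems of size at most $Km$, is within $Me^{-m}$ of $\mathscr L(X)$ in total variation.

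\subsection{Long times and law-dependent diffusion}

\begin{itemize}
\item[(E)] The state space is $\bT^d$, the kernels $\bar b$ and $\bar\sigma$ are $C^\infty$, and $\sigma\sigma^T(x,\mu)\ge\lambda_0I$ for some $\lambda_0>0$ and all $x\in\bT^d$, $\mu\in\cP(\bT^d)$.
\end{itemize}
Let $L_\mu=b(\cdot,\mu)\cdot\nabla+\frac12\sigma\sigma^T(\cdot,\mu):\nabla^2$, so that $\partial_t\mu_t=L^*_{\mu_t}\mu_t$. The linearisation at $\mu$ is
\[
\cD_\mu v:=\frac{d}{d\eps}\Big|_{\eps=0}L^*_{\mu+\eps v}(\mu+\eps v),
\]
acting on complex distributions $v$ of zero mass. A stationary solution $\mu_\infty$ is \emph{linearly stable} if all eigenvalues of $\cD_{\mu_\infty}$ have negative real part. We consider three cases, each with a weight $\omega$.
\begin{itemize}
\item[(a)] Time is restricted to a bounded interval $[0,T]$. We set $\omega(t)=1$.
\item[(b)] The solution $\mu_t$ converges weakly to a linearly stable $\mu_\infty$. We set $\omega(t)=1+t$.
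\item[(c)] The solutions from all initial laws converge to the same linearly stable $\mu_\infty$. We set $\omega(t)=1$.
\end{itemize}

\begin{theorem}[Exponential accuracy for long times]\label{thm:long}
Assume \emph{(E)} and one of \emph{(a)--(c)}. Let $s>d/2+2$ be an integer and $\Phi\in\Man_{s,\kappa}(\bT^d)$. There are $M$ and $A$, independent of $t$, such that $g_t(N):=\bE\,\Phi(\mu^N_t)$ has an $(M\omega(t),A)$-expansion with $c_0=\Phi(\mu_t)$. Consequently, for $K\ge2eA$ and all $m\geq1$,
\[
|\cR_{m,K}\,g_t-\Phi(\mu_t)|\le M\omega(t)\,e^{-m}.
\]
In cases \emph{(b)} and \emph{(c)} there is moreover $C_*$ such that
\begin{equation}\label{eq:stat}
\sup_{t\in[0,\infty]}\big|\cR_{m,K}\,g_{t\wedge C_*m}-\Phi(\mu_t)\big|\le Cm\,e^{-m}.
\end{equation}
\end{theorem}

Case (b) covers each stable phase of a model with a phase transition. The weight cannot then be bounded in general, because for fixed $N$ the particle system is ergodic and forgets the phase in which it started. The error nevertheless remains exponentially small for exponentially long times, and \eqref{eq:stat} reaches the invariant measure itself. Case (c) covers, for instance, $b(x,\mu)=-\nabla U*\mu(x)$ and $\sigma=I$ when $U$ has non-negative Fourier coefficients of any size; see \cite{DT}.

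\subsection{Optimality of the rate}

Suppose that a method uses $\nu$ only to draw initial conditions, and combines linearly the expected outputs of systems of at most $N$ particles. Whatever dynamics it gives to these particles, its result has the form $\int F\,d\nu^{\otimes N}$.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $d=1$, $b(x,\mu)=\int\cos y\,\mu(dy)$, $\sigma=1$, $\Phi(\mu)=\int\sin y\,\mu(dy)$ and $T>0$. There is $C$ such that, for every $N\ge1$ and every function $F$ of $N$ variables,
\[
\sup_{\nu\in\cP(\{0,\pi\})}\Big|\int F\,d\nu^{\otimes N}-\Phi(\mu_T)\Big|\ge e^{-CN}.
\]
\end{theorem}

This equation satisfies (B), and it satisfies (E) when read on the circle. Together with Theorem \ref{thm:rough}, the bound shows that the optimal worst-case error is $e^{-\Theta(N)}$. By \eqref{eq:exp} with $K=1$, it also shows that $m!$ cannot be replaced by $(m!)^\alpha$ with $\alpha<1$ in the expansion of Theorem \ref{thm:rough}.

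\subsection{Complexity analysis}

Following \cite{ST}, the \emph{order of interactions} of an estimator is the sum of $N^{p+1}$ over the continuous-time particle systems it uses.

\begin{theorem}[Complexity]\label{thm:cost}
Let $0<\eps<e^{-1}$.
\begin{itemize}
\item[(i)] Under the assumptions of Theorem \ref{thm:rough}, there is an estimator of $\Phi(\mu)$ with mean-square error at most $C\eps^2$ and order of interactions at most $C\eps^{-2}|\log\eps|^{5p+8}$.
\item[(ii)] Under the assumptions of Theorem \ref{thm:long}, in case \emph{(b)} and with $\sigma=I$, there is for each $t\in[0,\infty]$ a time-discrete estimator of $\Phi(\mu_t)$ with mean-square error at most $C\eps^2$. It uses at most $C\eps^{-2}|\log\eps|^{5p+17}$ random samples, arithmetic operations and evaluations of $\bar b$ and $\Phi$.
\end{itemize}
Both estimators use only systems of $O(|\log\eps|^5)$ particles.
\end{theorem}

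\begin{table}[ht]
\centering\small
\caption{Estimators for interactions of order $p$. The first three rows are taken from \cite{ST}.}
\medskip
\begin{tabular}{|l|l|l|l|}
\hline
Estimator & Largest system & Order of interactions & Drift kernel\\ \hline
Independent ensembles & $\eps^{-1}$ & $\eps^{-2-p}$ & $C^3$\\ \hline
Romberg of order $k$ & $\eps^{-1/k}$ & $\eps^{-2-p/k}$ & $C^{2k+1}$\\ \hline
Antithetic multilevel & $\eps^{-1}$ & $\eps^{-2}|\log\eps|^2$ if $p=1$; $\eps^{-1-p}$ if $p>1$ & $C^4$\\ \hline
Theorem \ref{thm:cost}(i) & $|\log\eps|^5$ & $\eps^{-2}|\log\eps|^{5p+8}$ & bounded Borel\\ \hline
\end{tabular}
\end{table}

With time discretisation, the bound in \cite{ST} is $\eps^{-2-p}$ on a bounded interval. On bounded intervals, a cost $\eps^{-2-\delta}$ is known for pairwise Lipschitz kernels with constant diffusion \cite{HKN}, and for dependence through finitely many moments \cite{BS}. Part (ii) holds for all times, including $t=\infty$, without a contraction assumption such as the one used for invariant measures in \cite{CP}.

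Our assumptions do not contain those of \cite{ST,CST}, which allow finitely differentiable $\Phi$ and diffusions that are both degenerate and law-dependent. The constant $A$ obtained in Theorem \ref{thm:rough} is exponential in $T\|\beta\|_0^2$, and the constants in Theorem \ref{thm:long} depend on $d$. We have not optimised the powers of $|\log\eps|$.

\subsection{Outline of the paper}

Section \ref{sec:poly} reduces \eqref{eq:gevrey} to approximation by polynomials in $1/N$. Sections \ref{sec:rough} and \ref{sec:long} construct these polynomials, proving Theorems \ref{thm:rough} and \ref{thm:long} respectively. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower} and Theorem \ref{thm:cost} in Section \ref{sec:cost}. Appendix \ref{app} contains the linear parabolic estimates.

\section{Polynomials in $1/N$}\label{sec:poly}

Polynomials enter through sampling with replacement. For $k,r\ge0$, let $\Pi_{k,r}$ be the set of $r$-tuples $\pi$ of positive integers whose distinct entries larger than $k$ are $k+1,\dots,k+q$, in order of first appearance, for some $q=q(\pi)\geq0$. We call such tuples \emph{patterns}, and put
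\begin{equation}\label{eq:pattern}
\pp_\pi(h):=h^{r-q}\prod_{l=0}^{q-1}\big(1-(k+l)h\big).
\end{equation}
Let $N\ge k$. Draw a uniform element of $[N]^r$ and relabel its entries larger than $k$ in order of first appearance. The result is $\pi$ with probability $\pp_\pi(1/N)$. In particular these numbers are non-negative, sum to one, and vanish when $k+q>N$. Terms of zero weight are omitted from the sums below. By exchangeability,
\begin{equation}\label{eq:V}
\bE\int\phi\,d(\mu^N)^{\otimes k}=\sum_{\pi\in\Pi_{0,k}}\pp_\pi(1/N)\,\bE\,\phi_\pi(Y^1,\dots,Y^{q(\pi)}),\qquad \phi_\pi(y):=\phi(y_{\pi_1},\dots,y_{\pi_k}),
\end{equation}
and the same holds at a fixed time.

The next lemma is a variant of the interpolation inequality in \cite{CGV}; we include a direct proof. It uses three classical facts. A trigonometric polynomial $\mathsf T$ of degree $n$, with supremum $\|\mathsf T\|$ on $\bR$, satisfies $\|\mathsf T'\|\le n\|\mathsf T\|$ and $|\mathsf T(\theta)|\le e^{n|\im\theta|}\|\mathsf T\|$. A polynomial of degree $n$ bounded by one on $[-1,1]$ is bounded by $(2x)^n$ at $x\ge1$.

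\begin{lemma}\label{lem:interp}
Let $Q$ be a real polynomial of degree at most $n$, where $n\geq1$, and let $S=\sup_{N\ge64n}|Q(1/N)|$. For $0\le v\le1/2$ and complex $z$ with $|z|\le v/(32n)$, we have $|Q(z)|\le2Se^{30n\sqrt v}$.
\end{lemma}

\begin{proof}
Assume $Q\neq0$. Put $\ell=1/(32n)$ and $\mathsf T(\theta)=Q(\ell\sin^2\theta)\cos^{14n}\theta$, a trigonometric polynomial of degree at most $16n$. On $[0,\ell/10]$ we have $|Q|\le(10/9)^{7n}\|\mathsf T\|$, and hence $|Q|\le38^n(10/9)^{7n}\|\mathsf T\|$ on $[0,\ell]$. If $\sin^2\theta\ge1/2$, this gives
\[
|\mathsf T(\theta)|\le\big(38\,(5/9)^7\big)^n\|\mathsf T\|<\|\mathsf T\|.
\]
So $\|\mathsf T\|$ is attained at some $\theta_*\in[0,\pi/4]$. If $\theta_*=0$, then $\|\mathsf T\|=|Q(0)|\le S$. Otherwise choose $N$ with $1/(N+1)<\ell\sin^2\theta_*\le1/N$; then $N\ge64n$. Define $\theta'\in[0,\theta_*]$ by $\ell\sin^2\theta'=1/(N+1)$. We have $\sin\theta_*-\sin\theta'\le\frac12\ell^{-1/2}N^{-3/2}\le\ell/2$, so $\theta_*-\theta'\le\ell$. Therefore $\|\mathsf T\|\le S+16n\ell\|\mathsf T\|$. In both cases $\|\mathsf T\|\le2S$.

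Now write $z=\ell\sin^2\theta$ with $\theta$ complex. Then $|\im\theta|\le|\sin\theta|\le\sqrt v$, and
\[
|Q(z)|\le(1-v)^{-7n}|\mathsf T(\theta)|\le2S\,e^{14nv+16n\sqrt v}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:crit}
Let $|g(N)|\le M$ for all $N$, and let $D\ge1$ be an integer. Suppose that for every $n\ge1$ there is a real polynomial $Q_n$ of degree at most $Dn$ with
\[
|g(N)-Q_n(1/N)|\le Me^{-n}\qquad\text{for all }N\ge Dn .
\]
Then $g$ has a $(67M,10^6D^3)$-expansion.
\end{proposition}

\begin{proof}
Set $Q_0=0$. For $N\ge Dn$ we have $|(Q_n-Q_{n-1})(1/N)|\le4Me^{-n}$. Apply Lemma \ref{lem:interp} with degree $Dn$ and $\sqrt v=1/(60D)$. It gives $|Q_n-Q_{n-1}|\le8Me^{-n/2}$ on the disc of radius $\delta/n$, where $\delta^{-1}=32\cdot60^2D^3$. By Cauchy's estimate, the coefficients $a_{n,j}$ of $Q_n-Q_{n-1}$ satisfy $|a_{n,j}|\le8Me^{-n/2}(n/\delta)^j$. Define $c_j=\sum_{n\ge1}a_{n,j}$.

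Fix $N$ and $m$, and put $n_*=\lfloor\delta N/2\rfloor$ and $x_n=2n/(\delta N)$. Then
\[
g(N)-\sum_{j<m}\frac{c_j}{N^j}=\big(g(N)-Q_{n_*}(1/N)\big)+\sum_{n\le n_*}\sum_{j\ge m}\frac{a_{n,j}}{N^j}-\sum_{n>n_*}\sum_{j<m}\frac{a_{n,j}}{N^j}.
\]
The first term is at most $Me^{-n_*}\le eM\,m!\,(2/(\delta N))^m$ in absolute value. We have $|a_{n,j}|N^{-j}\le8Me^{-n/2}(x_n/2)^j$, with $x_n\le1$ in the first double sum and $x_n>1$ in the second. Each inner sum is therefore at most $16Me^{-n/2}x_n^m$. Since $n^m\le4^mm!\,e^{n/4}$ and $\sum_{n\ge1}e^{-n/4}\le4$, the total is at most $67M\,m!\,(8/(\delta N))^m$.
\end{proof}

\section{Expansion for bounded measurable interactions}\label{sec:rough}

Under a reference probability $\bQ$, let $Y^1,\dots,Y^N$ be independent strong solutions of $dY^i=b_0(Y^i)\,dt+\sigma(Y^i)\,dB^i$ with initial law $\nu$. For $J\subset[N]$ and $\mathbf j\in[N]^p$, put
\[
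\sM^{J,\mathbf j}_t=\sum_{i\in J}\int_0^t\beta(Y^i_u,Y^{j_1}_u,\dots,Y^{j_p}_u)\cdot dB^i_u,\qquad \sM=N^{-p}\sum_{\mathbf j\in[N]^p}\sM^{[N],\mathbf j}.
\]
The particle system is $(Y^i)$ under the probability $\bP$ whose density with respect to $\bQ$ is the stochastic exponential of $\sM$. A function on $\cC_t^k$ is understood to be evaluated on the paths restricted to $[0,t]$.

The key point in the next lemma is that its series has non-negative weights and coefficients that decay geometrically.

\begin{lemma}[One time step]\label{lem:step}
Let $0\le t'<t\le T$ with $2p\|\beta\|_0^2(t-t')\le e^{-2}$, and let $\phi$ be bounded and Borel on $\cC_t^k$. For $n\ge0$ and $\pi\in\Pi_{k,pn}$ there are Borel functions $\phi^\pi$ on $\cC_{t'}^{k+q(\pi)}$, independent of $N$, such that $\|\phi^\pi\|_0\le e^{k-n}\|\phi\|_0$ and, for all $N\ge k$,
\begin{equation}\label{eq:step}
\bE\,\phi(Y^1,\dots,Y^k)=\sum_{n\ge0}\sum_{\pi\in\Pi_{k,pn}}\pp_\pi(1/N)\,\bE\,\phi^\pi(Y^1,\dots,Y^{k+q(\pi)}).
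\end{equation}
\end{lemma}

\begin{proof}
Freeze all the paths on $[0,t']$, and write $\bE'$ for the expectation over the increments of the $B^i$ on $[t',t]$ under $\bQ$. Define iterated integrals by $\cI_u(\emptyset)=1$ and
\[
\cI_u(\sM_1,\dots,\sM_n)=\int_{t'}^u\cI_r(\sM_2,\dots,\sM_n)\,d\sM_1(r).
\]
The stochastic exponential of $\sM-\sM_{t'}$ is $\sum_n\cI_t(\sM,\dots,\sM)$, with $n$ arguments in the $n$th term. The series converges in $L^2$ because $\beta$ is bounded. By multilinearity, the conditional $\bP$-expectation of $\phi$ is
\begin{equation}\label{eq:chaos}
\sum_{n\ge0}N^{-pn}\sum_{\mathbf j_1,\dots,\mathbf j_n\in[N]^p}\bE'\big[\phi\;\cI_t(\sM^{[N],\mathbf j_1},\dots,\sM^{[N],\mathbf j_n})\big].
\end{equation}

Let $J_1\subset[N]$, and let $J_{l+1}$ be the union of $J_l$ and the entries of $\mathbf j_l$. We claim that if $\Psi\in L^2$ depends only on the increments of $(B^i)_{i\in J_1}$ on $[t',u]$, then
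\begin{equation}\label{eq:prune}
\bE'\big[\Psi\,\cI_u(\sM^{[N],\mathbf j_1},\dots,\sM^{[N],\mathbf j_n})\big]=\bE'\big[\Psi\,\cI_u(\sM^{J_1,\mathbf j_1},\dots,\sM^{J_n,\mathbf j_n})\big].
\end{equation}
This is trivial for $n=0$. For $n\geq1$, write $\Psi=\bE'\Psi+\sum_{i\in J_1}\int_{t'}^u\psi^i_r\cdot dB^i_r$, with integrands adapted to $(B^i)_{i\in J_1}$. By It\^o's isometry, each side of \eqref{eq:prune} equals $\int_{t'}^u\bE'[\Psi_r\,\cI_r(\cdots)]\,dr$, where $\cI_r$ contains the last $n-1$ arguments on that side and
\[
\Psi_r=\sum_{i\in J_1}\psi^i_r\cdot\beta(Y^i_r,Y_r^{\mathbf j_1}).
\]
For almost every $r$, the variable $\Psi_r$ is square integrable and depends only on $(B^i)_{i\in J_2}$ up to time $r$. The claim follows by induction on $n$.

Apply \eqref{eq:prune} with $\Psi=\phi$, $u=t$ and $J_1=[k]$. Its right-hand side involves only the particles in $J_{n+1}$. After relabelling, it is a Borel function $\phi^\pi$ of their frozen paths, determined by the pattern $\pi$ of $(\mathbf j_1,\dots,\mathbf j_n)$. Since $|J_l|\le p(k+l-1)$, It\^o's isometry gives
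\[
\bE'\big|\cI_t(\sM^{J_1,\mathbf j_1},\dots,\sM^{J_n,\mathbf j_n})\big|^2\le\frac{\big(\|\beta\|_0^2(t-t')\big)^n}{n!}\prod_{l=1}^n|J_l|\le\binom{k+n-1}{n}(2e^2)^{-n}\le2^ke^{-2n}.
\]
The bound on $\phi^\pi$ follows from the Cauchy--Schwarz inequality. Finally, integrate \eqref{eq:chaos} over the frozen paths under $\bP$ and use exchangeability.
\end{proof}

\begin{proposition}\label{prop:rough}
There is $D$, depending only on $p$ and $T\|\beta\|_0^2$, with the following property. For all $k,m\ge1$ and every bounded Borel $\phi$ on $\cC_T^k$, there is a polynomial $Q$ of degree at most $D(k+m)$ such that
\[
|\bE\,\phi(Y^1,\dots,Y^k)-Q(1/N)|\le e^{-m}\|\phi\|_0\qquad\text{for all }N\ge k.
\]
\end{proposition}

\begin{proof}
At time zero the statement holds with constant polynomials. Suppose that it holds at time $t'$ with constant $D'$, and let $t$ be as in Lemma \ref{lem:step}. Assume $\|\phi\|_0\le1$. The terms of \eqref{eq:step} with $n>n_0:=k+m+1$ contribute at most $\sum_{n>n_0}e^{k-n}\le e^{-m}/2$. For $n\le n_0$, apply the hypothesis to $\phi^\pi$, with $m':=k+m+2$ in place of $m$, to obtain a polynomial $Q^\pi$. Set
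\[
Q=\sum_{n\le n_0}\sum_{\pi\in\Pi_{k,pn}}\pp_\pi\,Q^\pi.
\]
For each $n$ the weights $\pp_\pi(1/N)$ form a probability vector, so the further error is at most $\sum_{n\ge0}e^{k-n-m'}\le e^{-m}/2$. The degree of $Q$ is at most
\[
pn_0+D'(k+pn_0+m')\le\big(2p+(2p+3)D'\big)(k+m).
\]
We reach time $T$ after at most $1+2e^2pT\|\beta\|_0^2$ steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Given $n$, take $k\le\kappa n$ and $\phi$ from Definition \ref{def:an} at accuracy $\kappa e^{-n}$. Apply Proposition \ref{prop:rough} to each $\phi_\pi$ in \eqref{eq:V}, with $m=(\kappa+1)n$. We obtain a polynomial of degree at most $(\kappa+D(2\kappa+1))n$ whose value at $1/N$ is within $(\kappa+1)e^{-n}$ of $\bE\,\Phi(\mu^N)$ for all $N\ge1$. Also $|\Phi|\le e^\kappa+\kappa$. Proposition \ref{prop:crit} now gives the expansion.

It remains to identify $c_0$, for which we recall the standard entropy argument (compare \cite{Lacker,JW}). Write $\beta(x,\mu)=\int\beta(x,y)\,\mu^{\otimes p}(dy)$. To a law $\mu$ on $\cC_T$ associate the law of one reference particle after the Girsanov transform with drift $\beta(Y_t,\mu_t)$. By Pinsker's inequality, the squared total variation distance on $[0,t]$ between the images of $\mu$ and $\mu'$ is at most $C\int_0^t\|\mu_u-\mu'_u\|_{TV}^2\,du$. Picard iteration gives a unique fixed point $\mu$, which is the solution of \eqref{eq:MV}.

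Let $H_t$ be the relative entropy, up to time $t$, of $\bP$ with respect to the $N$-fold product of the corresponding one-particle probability. Then
\[
H_t=\frac12\int_0^t\bE[NG_u]\,du,\qquad G_u=|\beta(Y^1_u,\mu^N_u)-\beta(Y^1_u,\mu_u)|^2.
\]
Under the product probability, the bounded differences inequality, applied conditionally on $Y^1$, shows that $\exp(cNG_u)$ has expectation at most $C$. The entropy inequality gives $\bE[NG_u]\le C(1+H_u)$, so $H_T\le C$ by Gronwall's lemma. The law of $k$ particles thus has relative entropy at most $C/\lfloor N/k\rfloor$ with respect to $\mu^{\otimes k}$, and converges to it in total variation. By \eqref{eq:V} and Definition \ref{def:an}, $\bE\,\Phi(\mu^N)\to\Phi(\mu)$.
\end{proof}

\section{Expansion for long times}\label{sec:long}

Restarting multiplies the degree by a constant at each step, so the preceding proof gives nothing uniform in time. We now use the stability of the linearised equation instead. Throughout this section we assume (E) and one of (a)--(c).

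Let $V\subset H\subset V'$ be the spaces of complex distributions of zero mass in the Sobolev spaces $H^{-s+1}$, $H^{-s}$ and $H^{-s-1}$ on $\bT^d$. Since $s>d/2+2$, the map $x\mapsto\delta_x$ is $C^2$ with values in $H^{-s}$, and $\cP(\bT^d)$ is bounded in $H^{-s+2}$. Hence weak convergence in $\cP(\bT^d)$ is equivalent to convergence in $H^{-s}$, and also in $H^{-s+1}$. The coefficients of $L_\mu$ are polynomials in $\mu$ of degree at most $\bar p:=2p$ with smooth kernels. It follows that, for $\mu$ and $\mu+v$ in $\cP(\bT^d)$,
\begin{equation}\label{eq:rem}
\big\|L^*_{\mu+v}(\mu+v)-L^*_\mu\mu-\cD_\mu v\big\|_{V'}\le C\|v\|_H\|v\|_V .
\end{equation}
The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:lyap}
There are an equivalent inner product $(\cdot,\cdot)$ on $H$, with norm $|\cdot|$, and constants $\lambda,\Lambda,t_0>0$ such that $|(f,v)|\le C\|f\|_{V'}\|v\|_V$ and
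\begin{equation}\label{eq:coer}
\re(\cD_{\mu_t}v,v)\le-\lambda\|v\|_V^2+\Lambda\mathbf 1_{t\le t_0}|v|^2\qquad(v\in V).
\end{equation}
In case \emph{(a)}, $t_0=T$ and neither the inner product nor the constants depend on $\nu$. In cases \emph{(b)} and \emph{(c)}, small $|\cdot|$-balls in $\cP(\bT^d)$ centred at $\mu_\infty$ are forward invariant, and $|\mu_t-\mu_\infty|\le Ce^{-ct}$.
\end{lemma}

We set $\varrho_t=\exp(-\Lambda(t_0-t)_+)$, $v_i=\delta_{Y^i_t}-\mu_t$ and $\bar v=\mu^N_t-\mu_t$. The \emph{correlation errors} are
\[
e_0=1,\qquad e_k(t)=\bE[v_1\otimes\dots\otimes v_k]\qquad(1\le k\le N).
\]
They vanish at $t=0$ for $k\geq1$. Let $\cH_k$ be the symmetric part of the Hilbert tensor power of $(H,|\cdot|)$, with norm still written $|\cdot|$. Let $[u]$ be the norm of $u$ in $V\otimes H^{\otimes(k-1)}$, and let $\cV_k\subset\cH_k$ be the subspace on which it is finite. For $k=0$ put $[u]=|u|$. Note that $|u|\le C[u]$, with $C$ independent of $k$.

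\subsection{An a priori bound}

We begin with a confinement estimate. Estimates of this type near linearly stable equilibria are the subject of \cite{CC}.

\begin{lemma}\label{lem:conc}
For every $\eps>0$ there are $C,c$ such that $\bP(|\mu^N_t-\mu_t|>\eps)\le C\omega(t)e^{-cN}$.
\end{lemma}

\begin{proof}
We may assume that $\eps$ is small. Put $y_t=\varrho_t^{-2}|\bar v|^2\ge|\bar v|^2$ and $\tau=\inf\{t:y_t\ge\eps^2\}$. In It\^o's formula for $|\bar v|^2$, the drift is $2\re(L^*_{\mu^N_t}\mu^N_t-L^*_{\mu_t}\mu_t,\bar v)+O(1/N)$, and the quadratic variation grows at rate at most $C|\bar v|^2/N$. By \eqref{eq:rem} and \eqref{eq:coer}, before time $\tau$ the drift of $y$ is at most $-cy+C/N$. For a small fixed $\theta>0$, the drift of $e^{\theta Ny}$ is then at most
\[
e^{\theta Ny}\big(C\theta-c\theta Ny+C\theta^2Ny\big)\le C .
\]
The bounded differences inequality gives $\bE\,e^{\theta Ny_0}\le C$, after decreasing $\theta$ if necessary. Stopping at $\tau$, we get $e^{\theta N\eps^2}\bP(\tau\le t)\le C(1+t)$. This proves the lemma in cases (a) and (b).

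In case (c), let $\mathcal B$ be the open ball of radius $\eps/3$ about $\mu_\infty$ in $\cP(\bT^d)$. The sets of initial laws that lie in $\mathcal B$ at time $n$ are open, increase with $n$, and cover the compact space $\cP(\bT^d)$. So all solutions lie in $\mathcal B$ from some common time $T_0$ on. For $t\le T_0$ use the bound just proved. For $t>T_0$, condition on the configuration at time $t-T_0$, and let $\tilde\mu\in\mathcal B$ be the solution of \eqref{eq:MV} after time $T_0$ started from $\mu^N_{t-T_0}$. The argument of case (a), now with $y_0=0$, gives $\bP(|\mu^N_t-\tilde\mu|>\eps/3)\le Ce^{-cN}$, uniformly in the configuration. Since $|\tilde\mu-\mu_t|<2\eps/3$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:apriori}
For every $\eta\in(0,1)$ there are $C$ and $\gamma>0$ such that $[e_k(t)]\le C\omega(t)\eta^k$ for $1\le k\le\gamma N$.
\end{lemma}

\begin{proof}
Let $C_0\ge1$ bound $|v_i|$ and $\|v_i\|_V$. Let $\eps\le1/2$ and $n'=\lceil\eps^{-2}\rceil$, and suppose that $kn'\le\eps N$. Independently of the particles, draw successively $k$ disjoint uniform subsets of $[N]$ of size $n'$. Let $z_l$ be the average of the $v_i$ over the $l$th subset. By exchangeability, $e_k=\bE[z_1\otimes\dots\otimes z_k]$.

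Condition on a configuration with $|\bar v|\le\eps$ and on the first $l-1$ subsets. The mean of $z_l$ is the average of the remaining $v_i$, and has norm at most $2(1+C_0)\eps$. Its variance is at most $C_0^2/n'$. Thus the conditional expectation of $|z_l|$ is at most $C_1\eps$, where $C_1=2+3C_0$. Integrating out $z_k,\dots,z_2$ in turn, we find
\[
[e_k]\le C_0(C_1\eps)^{k-1}+C_0^k\,\bP(|\bar v|>\eps).
\]
Take $\eps=\eta/C_1$. With $c$ from Lemma \ref{lem:conc}, choose $\gamma\le\eps/n'$ such that $(C_0/\eta)^\gamma\le e^c$.
\end{proof}

\subsection{The hierarchy of correlation errors}

Write $\cD^{(1)}_{\mu_t}$ for $\cD_{\mu_t}$ acting on the first factor of a tensor. In sums over $l$, the range is $-\bar p-1\le l\le\bar p$ with $k+l\ge0$.

\begin{lemma}\label{lem:hier}
There are linear maps $B_{k,l}(t,h):\cV_{k+l}\to V'\otimes H^{\otimes(k-1)}$, continuous in $t$ and polynomial in $h$, with the following properties. If $k\geq1$ and $k+\bar p\le N$, the correlation errors $u_j=e_j$ satisfy, with $h=1/N$,
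\begin{equation}\label{eq:hier}
\frac d{dt}(u_k,w)=k\big(\cD^{(1)}_{\mu_t}u_k,w\big)+k\sum_l\big(B_{k,l}(t,h)u_{k+l},w\big)\qquad(w\in\cV_k).
\end{equation}
For complex $h$ with $k|h|\le1$,
\begin{equation}\label{eq:B}
|(B_{k,l}(t,h)u,w)|\le C\big(\mathbf 1_{l\ge1}+k|h|\big)[u][w].
\end{equation}
\end{lemma}

\begin{proof}
The martingale parts of different $v_i$ are orthogonal. By It\^o's product rule, exchangeability and the symmetry of $w$,
\[
\frac d{dt}(e_k,w)=k\,\bE\Big(\big(L^*_{\mu_t}v_1+(L^*_{\mu^N_t}-L^*_{\mu_t})\delta_{Y^1_t}\big)\otimes v_2\otimes\dots\otimes v_k,\;w\Big).
\]
Expanding the coefficients at $\mu^N_t=\mu_t+\bar v$ gives
\[
L_{\mu^N_t}-L_{\mu_t}=\sum_{r=1}^{\bar p}\ \sum_{1\le|\alpha|\le2}N^{-r}\sum_{\mathbf j\in[N]^r}c_{r,\alpha}(\cdot,Y^{j_1}_t,\dots,Y^{j_r}_t)\,\partial^\alpha .
\]
The functions $c_{r,\alpha}$ depend on $t$, are smooth uniformly in $t$, and have $\mu_t$-mean zero in each of their last $r$ variables. We group the tuples $\mathbf j$ by their pattern $\pi\in\Pi_{k,r}$, which produces the weight $\pp_\pi(h)$.

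Fix $r$, $\alpha$ and $\pi$. Let $J$ consist of $1$ and the entries of $\pi$, so that $|J|\le\bar p+1$. The corresponding random tensor is obtained from
\[
\bigotimes_{i\in J}\delta_{Y^i_t}\otimes\bigotimes_{i\in[k]\setminus J}v_i
\]
by the following linear operations on the factors in $J$:
\begin{itemize}
\item multiply by the smooth function $c_{r,\alpha}(y_1,y_{\pi_1},\dots,y_{\pi_r})$;
\item apply $(-\partial)^\alpha$ to factor $1$;
\item apply $\zeta\mapsto\zeta-\langle\zeta,1\rangle\mu_t$ to each factor $i\in J$ with $2\le i\le k$;
\item apply $\zeta\mapsto\langle\zeta,1\rangle$ to each factor $i>k$.
\end{itemize}
Multiplication by a smooth function is bounded on tensor products of Sobolev spaces, as one sees by expanding the function in a Fourier series. The composition therefore maps $H^{-s+1}$ in factor $1$, and $H^{-s}$ in the other factors of $J$, boundedly to $V'$ in factor $1$ and $H$ in the others. It is the identity outside $J$, so its norm is bounded independently of $k$.

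Substitute $\delta_{Y^i_t}=\mu_t+v_i$ for $i\in J$, and take expectations. We get one term for each set $S\subset J$ of factors in which $v_i$ is chosen. This term is a linear image of $e_{k+l}$, where $l=|S|-|J\cap[k]|$. Because $\mu_t$ is bounded in $H^{-s+1}$, its pairing with $w$ is at most $C|\pp_\pi(h)|\,[e_{k+l}][w]$. The same linear map, with the same bound, is defined on all of $\cV_{k+l}$.

It remains to add up the weights. There are at most $C(k+\bar p)^{j}$ patterns with $r-q(\pi)=j$, and each has $|\pp_\pi(h)|\le C|h|^j$ when $k|h|\le1$. The patterns with $j\ge1$ thus have total absolute weight at most $Ck|h|$. For each $r$ the only other pattern is $(k+1,\dots,k+r)$, with weight $1+O(k|h|)$. As $c_{r,\alpha}$ is centred, its terms vanish unless $S$ contains $k+1,\dots,k+r$. So $l=r$ if $1\in S$, and $l=r-1$ otherwise. The value $l=0$ arises only for $r=1$ and $1\notin S$, where the weight is $1-kh$. The part with weight $1$, summed over $\alpha$ and added to the contribution of $L^*_{\mu_t}v_1$, is exactly $\cD^{(1)}_{\mu_t}e_k$. Collecting all other terms according to $l$ defines $B_{k,l}$ and proves \eqref{eq:B}.
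\end{proof}

\begin{proposition}\label{prop:trunc}
There are $C$ and $K_0$ with the following property. For every $t$ and every $n\ge1$, there are $\cH_k$-valued polynomials $U_k$, $1\le k\le n$, of degree at most $n$, such that $U_k(0)=0$ and
\[
|e_k(t)-U_k(1/N)|\le C\omega(t)e^{-n}\qquad\text{for all }N\ge K_0n .
\]
\end{proposition}

\begin{proof}
\emph{Energy estimate.} Regard \eqref{eq:hier}, for $1\le k\le n$ and complex $h$ with $n|h|\leq1$, as a system for $u_1,\dots,u_n$. The functions $u_0$ and $u_{n+1},\dots,u_{n+\bar p}$ are prescribed. For $\rho\in(0,1)$, put
\[
\rho_t=\rho\varrho_t,\qquad \cE=\sum_{k=1}^n\rho_t^{-2k}|u_k|^2,\qquad x_k=\rho_t^{-k}[u_k].
\]
Inequality \eqref{eq:coer} extends to tensors, by expanding in an orthonormal basis of the last $k-1$ factors. Its $\Lambda$-term is cancelled by the derivative of $\rho_t^{-2k}$. Using \eqref{eq:B} and $\rho_0\le\rho_t\le\rho$, we obtain
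\[
\frac12\cE'\le-\lambda\sum_{k=1}^nkx_k^2+C\big(\rho+n|h|\rho_0^{-\bar p-1}\big)\sum_{k=1}^n\sum_lk\,x_{k+l}x_k .
\]
The double sum is at most $C\big(\sum_{k=1}^nkx_k^2+x_0^2+n\sum_{k=n+1}^{n+\bar p}x_k^2\big)$. Fix first $\rho$ and then $\delta\in(0,1]$ sufficiently small, independently of $n$. For $n|h|\le\delta$ we then have
\begin{equation}\label{eq:energy}
\cE'\le-\lambda\sum_{k=1}^nkx_k^2+C\Big(x_0^2+n\sum_{k=n+1}^{n+\bar p}x_k^2\Big),\qquad \sum_{k=1}^nkx_k^2\ge c\,\cE .
\end{equation}

\emph{The truncated solution.} Prescribe $u_0=1$, $u_k=0$ for $k>n$, and zero initial data. The computation above shows that, in the unknowns $\rho_t^{-k}u_k$, the system is given by a bounded coercive form on $\bigoplus_{k=1}^n\cV_k$. By Lions' theorem (Appendix \ref{app}) it has a unique solution $u^h$. This solution is holomorphic in $|h|<\delta/n$, because it is obtained by inverting an isomorphism that depends polynomially on $h$, with a source polynomial in $h$. At $h=0$ the source vanishes by \eqref{eq:B}, so $u^0=0$.

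By \eqref{eq:energy}, $\cE\le C$, and hence $|u^h_k(t)|\le C$ uniformly in $t$, $n$, $k$ and $|h|<\delta/n$. Let $U_k$ be the Taylor polynomial of degree $n$ of $h\mapsto u^h_k(t)$. Cauchy's estimate gives
\begin{equation}\label{eq:taylor}
|u_k^h(t)-U_k(h)|\le Ce^{-n}\qquad\text{for }|h|\le\delta/(en).
\end{equation}

\emph{Comparison.} Apply Lemma \ref{lem:apriori} with $\eta=e^{-2}\rho_0$. Choose $K_0$ so that $N\ge K_0n$ implies $N\ge en/\delta$ and $n+\bar p\le\min(\gamma,1)N$. The difference $e-u^{1/N}$ solves the same system with zero initial data, with $u_0=0$, and with $u_k=e_k$ for $k>n$. For these last levels, $x_k\le C\omega(t)e^{-2n}$. Since $\omega$ is non-decreasing, \eqref{eq:energy} yields $\cE(t)\le Cn\,\omega(t)^2e^{-4n}$. Together with \eqref{eq:taylor}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
Given $m$, take $k\le\kappa m$ and $\phi$ from Definition \ref{def:an}. A variable that occurs $j$ times in $\phi_\pi$ contributes a factor at most $j^s\le e^{sj}$ on differentiation, so $\|\phi_\pi\|_s\le e^{sk}\|\phi\|_s$. The norm of $\phi_\pi$ in $(H^s)^{\otimes q}$, where $q=q(\pi)$, is therefore at most $e^{Cm}$. In \eqref{eq:V}, write
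\[
\bE\,\phi_\pi(Y^1_t,\dots,Y^q_t)=\sum_{S\subset[q]}\big\langle\phi_\pi,\ \mu_t^{\otimes([q]\setminus S)}\otimes e_{|S|}(t)\big\rangle .
\]
Replace each $e_j$ with $j\ge1$ by the polynomial $U_j$ of Proposition \ref{prop:trunc}, for some $n\ge k$, and take the real part. This turns \eqref{eq:V} into a polynomial $Q_m$ in $1/N$ of degree at most $k+n$. For $N\ge K_0n$ the error is at most $C\omega(t)e^{Cm-n}$. Choosing for $n$ a large fixed multiple of $m$, we get
\[
|g_t(N)-Q_m(1/N)|\le C\omega(t)e^{-m}\qquad(N\ge Dm),\qquad \deg Q_m\le Dm,
\]
with $D$ independent of $t$ and $m$. Proposition \ref{prop:crit} gives the expansion. Moreover $Q_m(0)=\int\phi\,d\mu_t^{\otimes k}$, because $U_j(0)=0$ and only the pattern with distinct entries has non-zero weight at $h=0$. Letting $N\to\infty$ and then $m\to\infty$ shows that $c_0=\Phi(\mu_t)$.

Finally, Definition \ref{def:an} gives $|\Phi(\mu)-\Phi(\mu')|\le2\kappa e^{-m}+e^{Cm}|\mu-\mu'|$. By the exponential convergence in Lemma \ref{lem:lyap}, there is $C_*$ such that
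\begin{equation}\label{eq:timecut}
|\Phi(\mu_t)-\Phi(\mu_{t\wedge C_*m})|\le Ce^{-m}\qquad\text{for all }t\in[0,\infty].
\end{equation}
This proves \eqref{eq:stat}.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\nu=\frac{1+u}2\delta_0+\frac{1-u}2\delta_\pi$ with $u\in[-1,1]$. The solution is $X_t=X_0+W_t+a(t)$, where $a(0)=0$ and $a'=ue^{-t/2}\cos a$. Hence $\sin a(T)=\tanh(\theta u)$ with $\theta=2(1-e^{-T/2})$. The partial fraction expansion of $\tanh$ gives
\[
\Phi(\mu_T)=e^{-T/2}u\tanh(\theta u)=f(u^2),\qquad f(v):=\frac{2e^{-T/2}}\theta\sum_{l\ge0}\frac v{v+\gamma_l},\qquad\gamma_l=\frac{\pi^2(l+\frac12)^2}{\theta^2}.
\]
For $n\ge1$, the $n$th derivatives of all the summands have the same sign. On $[0,1]$ we therefore have $|f^{(n)}|\ge c\,n!\,(1+\gamma_0)^{-n}$.

Let $\Delta$ be the supremum in the statement, and put $n=N+1$. The quantity $\int F\,d\nu^{\otimes N}$ is a polynomial in $u$ of degree at most $N$. Its even part is a polynomial in $v=u^2$ of degree less than $n$, and is within $\Delta$ of $f$ on $[0,1]$. Taking the $n$th finite difference with step $1/n$, we obtain
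\[
2^n\Delta\ge n^{-n}\min_{[0,1]}|f^{(n)}|\ge c\,\big(e(1+\gamma_0)\big)^{-n}.\qedhere
\]
\end{proof}

\section{Monte Carlo estimators and Euler time discretisation}\label{sec:cost}

The weights \eqref{eq:R} are exponentially large, and would amplify the statistical error. We replace the sizes $Ki$ by rounded Chebyshev nodes, a device used for multiproduct formulas in \cite{LKW}.

\begin{lemma}\label{lem:weights}
Let $m\ge1$ and $K\ge4$. For $1\le i\le m$, put $x_i=\sin^2\frac{(2i-1)\pi}{4m}$ and $N_i=\lceil Km^3/x_i\rceil$. The $N_i$ are distinct and lie in $[Km^3,5Km^5]$. The weights $\tilde w_i=\prod_{j\ne i}N_i/(N_i-N_j)$ satisfy $\sum_i|\tilde w_i|\le2m$. If $g$ has an $(M,A)$-expansion and $K\ge eA$, then
\[
\Big|\sum_{i=1}^m\tilde w_i\,g(N_i)-c_0\Big|\le2mMe^{-m}.
\]
\end{lemma}

\begin{proof}
The range of the $N_i$ follows from $(2m)^{-2}\le x_i\le1$. The points $y_i=Km^3/N_i$ satisfy $0\le x_i-y_i\le1/(Km^3)$. Let $Q$ have degree less than $m$, with supremum $\|Q\|$ on $[0,1]$. The Lebesgue constant of the nodes $x_i$ is at most $1+\frac2\pi\log m\le m$, and Markov's inequality gives $\|Q'\|\le2m^2\|Q\|$ (see \cite{Rivlin}). Hence
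\[
\|Q\|\le m\max_i|Q(y_i)|+\tfrac2K\|Q\|,\qquad\text{so that}\qquad\|Q\|\le2m\max_i|Q(y_i)|.
\]
The $y_i$ are therefore distinct. The $\tilde w_i$ are the Lagrange weights with $Q(0)=\sum_i\tilde w_iQ(y_i)$, and choosing $Q(y_i)=\operatorname{sign}\tilde w_i$ bounds their absolute sum by $2m$. The last assertion follows from \eqref{eq:gevrey}, since $A^mm!\,N_i^{-m}\le e^{-m}$.
\end{proof}

Over long times, Euler schemes driven by the same noise may separate exponentially fast. We therefore couple the levels of a multilevel estimator \cite{Giles} by a change of measure, in the spirit of \cite{FG}.

\begin{lemma}\label{lem:euler}
Assume \emph{(E)} with $\sigma=I$, and let $\Phi$ be bounded. For $t>0$, $N\ge1$ and $\eps<e^{-1}$, one can estimate $\bE\,\Phi(\mu^N_t)$ with mean-square error at most $C\eps^2$, at cost at most $C\eps^{-2}|\log\eps|^2(1+t)^2N^{p+2}$.
\end{lemma}

\begin{proof}
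Lift the system to $\bR^{dN}$ and write it as $d\mathbf Y=\mathbf b(\mathbf Y)\,dt+d\mathbf W$. Then $|\mathbf b|^2\le CN$, and $\mathbf b$ is Lipschitz uniformly in $N$. Let $n_0=\lceil C_2N(1+t)^2\rceil$, with $C_2$ a large constant, and let $h_\ell=2^{-\ell}t/n_0$. Thus $N(1+t)h_0\le1/C_2$. Let $\eta_\ell(u)$ be the last multiple of $h_\ell$ not exceeding $u$, and put $\eta_\infty(u)=u$. Let $\mathbf Z$ be the continuous Euler scheme with step $h_0$, and let $\psi$ be the value of $\Phi$ at the empirical measure of $\mathbf Z_t$. For $0\le\ell\le\infty$, set
\[
\Delta_\ell(u)=\mathbf b(\mathbf Z_{\eta_\ell(u)})-\mathbf b(\mathbf Z_{\eta_0(u)}),\qquad G_\ell=\exp\Big(\int_0^t\Delta_\ell\cdot d\mathbf W-\frac12\int_0^t|\Delta_\ell|^2\,du\Big).
\]
By Girsanov's theorem, $\bE[G_\infty\psi]=\bE\,\Phi(\mu^N_t)$. For finite $\ell$, the variables $G_0,\dots,G_\ell$ and $\psi$ can be computed from $\mathbf Z_0$ and the increments of $\mathbf W$ on the grid of step $h_\ell$, at cost $C2^\ell n_0N^{p+1}$.

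Bounding the oscillation of $\mathbf Z$ on each step of length $h_0$ gives
\[
\int_0^t|\Delta_\ell|^2\,du\le CNth_0^2+Ch_0^2\sum_{j=1}^{dNn_0}\Gamma_j,
\]
where the $\Gamma_j$ are independent copies of the squared supremum on $[0,1]$ of the modulus of a scalar Brownian motion. Since $h_0$ is small and $Nn_0h_0^2=Nth_0\le1$, the Cauchy--Schwarz inequality yields
\[
\bE\,G_\ell^4\le\Big(\bE\exp\Big(28\int_0^t|\Delta_\ell|^2du\Big)\Big)^{1/2}\le C .
\]
In $L^8$ we have $\|\Delta_\ell(u)\|\le C\sqrt{Nh_0}$ and $\|\Delta_\ell(u)-\Delta_\infty(u)\|\le C\sqrt{Nh_\ell}$. The Burkholder--Davis--Gundy inequality then gives
\[
\|\log G_\ell-\log G_\infty\|_{L^4}\le C\sqrt{Nth_\ell}+CNt\sqrt{h_\ell h_0}\le C2^{-\ell/2}.
\]
Using $|e^x-e^y|\le(e^x+e^y)|x-y|$, we conclude that $\|G_\ell-G_\infty\|_{L^2}\le C2^{-\ell/2}$.

Put $G_{-1}=0$ and $L=\lceil2\log_2(1/\eps)\rceil$. For $0\le\ell\le L$, average $\lceil L\eps^{-2}2^{-\ell}\rceil$ independent copies of $(G_\ell-G_{\ell-1})\psi$, and add these averages, taken independent across levels. The bias is at most $C2^{-L/2}\le C\eps$, the variance is at most $C\eps^2$, and the cost is at most $CL^2\eps^{-2}n_0N^{p+1}$.
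\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
Take $m=\lceil2\log(1/\eps)\rceil$, and take $N_i$ and $\tilde w_i$ from Lemma \ref{lem:weights} with $K=\max(4,eA)$.

(i) Let $\mathcal A_i$ be the average of $\lceil m^2\eps^{-2}\rceil$ independent copies of $\Phi(\mu^{N_i})$, and put $\mathcal A=\sum_i\tilde w_i\mathcal A_i$. The bias is at most $2mMe^{-m}\le C\eps$, and the standard deviation is at most $2m\cdot C\eps/m$. The order of interactions is at most $Cm\cdot m^2\eps^{-2}\cdot m^{5(p+1)}$.

(ii) Put $t'=t\wedge C_*m$. By Theorem \ref{thm:long}, Lemma \ref{lem:weights} and \eqref{eq:timecut}, the sum $\sum_i\tilde w_ig_{t'}(N_i)$ is within $Cm^2e^{-m}\le C\eps$ of $\Phi(\mu_t)$. Estimate each $g_{t'}(N_i)$ by Lemma \ref{lem:euler} with tolerance $\eps/m$, or by direct sampling if $t'=0$. The root-mean-square error is at most $C\eps$. The cost is at most $Cm\cdot m^2\eps^{-2}\cdot m^2\cdot m^2\cdot m^{5(p+2)}=C\eps^{-2}m^{5p+17}$.
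\end{proof}

\appendix
\section{Appendix: Linear parabolic estimates}\label{app}

We use the following theorem of J.-L.~Lions \cite[Ch.~3]{LM}. Let $\cV\subset\cH\subset\cV'$ be a Gelfand triple of separable Hilbert spaces. Let $\mathcal B(t):\cV\to\cV'$ be measurable and uniformly bounded, with
\[
\re\langle\mathcal B(t)u,u\rangle\le-c\|u\|_{\cV}^2+C\|u\|_{\cH}^2 .
\]
Then $u\mapsto(u'-\mathcal Bu,u(0))$ is an isomorphism from $L^2(0,T;\cV)\cap H^1(0,T;\cV')$ onto $L^2(0,T;\cV')\times\cH$. The former space embeds in $C([0,T];\cH)$, and its elements satisfy $\frac d{dt}\|u\|_{\cH}^2=2\re\langle u',u\rangle$.

\begin{proof}[Proof of Lemma \ref{lem:lyap}]
The operators $L^*_\mu$ are uniformly elliptic, and the derivatives of their coefficients are bounded uniformly in $\mu\in\cP(\bT^d)$. The operator $\cD_\mu-L^*_\mu$ maps $V'$ boundedly into $H$, since the kernels are smooth and $\mu$ is bounded in $H^{-s+2}$. G\aa rding's inequality therefore gives, uniformly in $\mu$,
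\begin{equation}\label{eq:garding}
\re(\cD_\mu v,v)_{H^{-r}}\le-c\|v\|^2_{H^{-r+1}}+C\|v\|^2_{H^{-r}},\qquad r\in\{s,s+1\}.
\end{equation}
In case (a) this proves the lemma, with the usual inner product.

In cases (b) and (c), put $\cD=\cD_{\mu_\infty}$. By \eqref{eq:garding}, $\cD$ generates an analytic semigroup on $H$ and has compact resolvent. Linear stability thus implies $\|e^{t\cD}\|_{H\to H}\le Ce^{-ct}$. The energy estimate with $r=s+1$ gives $\int_0^1\|e^{t\cD}f\|_H^2\,dt\le C\|f\|_{V'}^2$. In particular $\|e^{t_1\cD}f\|_H\le C\|f\|_{V'}$ for some $t_1\in[0,1]$. It follows that
\[
\mathsf q(f,v):=\int_0^\infty(e^{t\cD}f,e^{t\cD}v)_H\,dt
\]
is a non-negative form, bounded on $V'\times V'$. We have $2\re\mathsf q(\cD v,v)=-\|v\|_H^2$ on the domain of $\cD$, and hence on $V$ by density.

Set $(\cdot,\cdot)=(\cdot,\cdot)_H+C_3\,\mathsf q$, with $C_3$ large. By \eqref{eq:garding}, $\re(\cD v,v)\le-2\lambda\|v\|_V^2$ for some $\lambda>0$. Since $\mu_t\to\mu_\infty$ in $H^{-s+1}$, the operators $\cD_{\mu_t}$ converge to $\cD$ in norm from $V$ to $V'$. This gives \eqref{eq:coer} for $t$ larger than some $t_0$. For $t\le t_0$, it follows from \eqref{eq:garding} and the bound $|\mathsf q(\cD_{\mu_t}v,v)|\le C\|v\|_V\|v\|_H$, after decreasing $\lambda$.

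Finally, if $z$ is the difference between any solution and $\mu_\infty$, then \eqref{eq:rem} gives
\[
\frac d{dt}|z|^2\le-(4\lambda-C|z|)\|z\|_V^2 .
\]
Small balls about $\mu_\infty$ are therefore forward invariant, and solutions that enter them converge exponentially fast.
\end{proof}

\end{document}
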